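\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\jpb}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumpM}{Assumption \(\mathfrak{M}_0\)}
\newtheorem*{assumpN}{Assumption \(\mathfrak{N}_0\)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Solitary waves for Coifman--Meyer nonlinearities]{A short existence proof for solitary waves with Coifman--Meyer nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marstrander has shown that dispersive equations whose nonlinearity is a cyclically symmetric bilinear Fourier multiplier have smooth solitary waves of every \(L^2\)-size, with uniform estimates for their norms and speed. We give a short and elementary proof of this theorem. One weighted Cauchy--Schwarz estimate in frequency space yields coercivity, smoothness and the upper bounds, and compactness follows from approximating the bilinear symbol by step functions. No commutator estimates, \(L^p\) multiplier theorems or fractional product rules are needed. Since the symbols are never differentiated or assumed separable, both classes of nonlinearities in the original theorem are covered by the same argument.
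\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solitary waves of the equation
\begin{equation}\label{eq:evolution}
    u_t + (Mu - N(u,u))_x = 0,
\end{equation}
in which the dispersion and the nonlinearity are both Fourier multipliers:
\begin{equation*}
    \widehat{Mu}(\xi) = m(\xi)\hat u(\xi), \qquad
    \widehat{N(u,u)}(\xi) = \int_{\R} n(\xi-\eta,\eta)\hat u(\xi-\eta)\hat u(\eta)\,d\eta .
\end{equation*}
A solitary wave of speed \(\nu\) is a solution \(u(x-\nu t)\) whose profile tends to zero at infinity. Such profiles are found by solving
\begin{equation}\label{eq:steady}
    -\nu u + Mu - N(u,u) = 0.
\end{equation}

\subsection{Background}
For local nonlinearities, Weinstein \cite{weinstein} constructed solitary waves by constrained minimization, using Lions' concentration--compactness principle \cite{lions}. The method was developed further by Albert \cite{albert}, Arnesen \cite{arnesen} and Maehlen \cite{maehlen}. Marstrander extended it to \eqref{eq:evolution} in \cite{marstrander}, and to nonlocal cubic terms in \cite{marstrander-cubic}. Recently, Preciado L\'opez \cite{preciado} treated one equation of the form \eqref{eq:steady} at prescribed speed by an elementary splitting argument. In that equation the nonlinearity becomes local after a change of unknown.

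The only proof of the general theorem that we know is the one in \cite{marstrander}. There, the nonlinear energy is estimated in Bessel-potential spaces, with several cases for the exponents. Vanishing is ruled out by a partition of unity, and dichotomy by commutator estimates for \(M\) and \(N\). Smoothness comes from iterating a fractional product rule, and the speed is estimated by a further decomposition into high and low frequencies. A second class of symbols is handled separately by means of a bilinear multiplier theorem.

\subsection{Results}
We prove the following statement, which contains \cite[Theorem 1.1]{marstrander} under either of its two sets of hypotheses. The assumptions, and with them the exponents \(s\) and \(s'\), are given at the end of Section~\ref{sec:method}. We write \(H^\infty(\R)=\bigcap_t H^t(\R)\).

\begin{theorem}[Existence of solitary waves]\label{thm:main}
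Suppose that Assumptions \(\mathfrak M_0\) and \(\mathfrak N_0\) hold. For each \(\mu>0\), equation \eqref{eq:steady} has a real solution \(u\in H^\infty(\R)\) with \(\frac12\norm{u}_{L^2}^2=\mu\) and speed \(\nu<m(0)\). Given any \(\mu_0>0\), these solutions satisfy
\begin{itemize}
    \item[(i)] \(\norm{u}_{L^\infty}\lesssim \norm{u}_{H^{s/2}}\simeq \mu^{1/2}\),
    \item[(ii)] \(m(0)-\nu\simeq \mu^{\beta}\), where \(\beta=\frac{s'}{2s'-1}\),
\end{itemize}
with constants independent of \(\mu\in(0,\mu_0)\).
\end{theorem}

\subsection{Method}\label{sec:method}
We keep the variational problem of \cite{marstrander}. Put
\begin{equation*}
    \Q(u)=\frac12\int_\R u^2\,dx,\quad
    \M(u)=\frac12\int_\R uMu\,dx,\quad
    \Nc(u)=\frac13\int_\R uN(u,u)\,dx,
\end{equation*}
let \(\E=\M-\Nc\), and consider
\begin{equation*}
    \Gamma_\mu=\inf\{\E(u)\colon u\in H^{s/2}(\R),\ \Q(u)=\mu\}.
\end{equation*}
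Two observations make this problem easy to solve.

First, among three frequencies with sum zero, the two largest are comparable. An application of the Cauchy--Schwarz inequality in the smallest one therefore bounds the cubic form by \(\norm{u}_{L^2}\) times a quadratic form of lower order than \(\M\) (Lemma~\ref{lem:trilinear}). The bound survives the insertion of a frequency weight, and so it gives smoothness and the estimates as well as coercivity.

Second, only the size of the symbol enters this bound. We may therefore replace \(n\) by a step function at the cost of a small error. The cubic form then becomes a finite sum of integrals of ordinary products, for which compactness is immediate (Lemma~\ref{lem:compact}).

The individual devices are classical. Finding a nonzero weak limit by translation and then splitting it off is the method of Lieb \cite{lieb-translation,lieb-hls} and Brezis--Lieb \cite{brezis-lieb}; see \cite{sabin} for a survey and \cite{jeanjean-lu} for mass-constrained problems. The translations are located by frequency-localized suprema, as in G\'erard \cite{gerard}. Cauchy--Schwarz estimates for multilinear forms are treated systematically by Tao \cite{tao}, expansions into product symbols go back to Coifman and Meyer \cite{coifman-meyer}, and our truncated weights are a Fourier analogue of the test functions of Brezis and Kato \cite{brezis-kato}. The long-wave trial function and the scaling in \(\mu\) are adapted from \cite{maehlen,marstrander}. No result from these papers is used in the proof.

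To state the assumptions, let \(\jpb{\xi}=(1+\xi^2)^{1/2}\) and
\begin{equation*}
    \Pi=\{\bxi=(\xi_1,\xi_2,\xi_3)\in\R^3\colon \xi_1+\xi_2+\xi_3=0\}.
\end{equation*}
We regard \(n\) as a function on \(\Pi\) by setting \(n(\bxi)=n(\xi_1,\xi_2)\).

\begin{assumpM}
The symbol \(m\) is measurable, real and even, and for some \(s>0\) and \(s'>\frac12\),
\begin{equation*}
    m(\xi)-m(0)\simeq
    \begin{cases}
        |\xi|^{s'}, & |\xi|<1,\\
        |\xi|^{s}, & |\xi|\geq 1.
    \end{cases}
\end{equation*}
\end{assumpM}

\begin{assumpN}
The symbol \(n\) is continuous, real, even and invariant under cyclic permutations of \(\xi_1,\xi_2,\xi_3\), with \(n(\mathbf 0)>0\). Moreover,
\begin{equation}\label{eq:growth}
    |n(\bxi)|\lesssim \sum_{\{i,j,l\}=\{1,2,3\}}\jpb{\xi_1}^{r_i}\jpb{\xi_2}^{r_j}\jpb{\xi_3}^{r_l},
\end{equation}
where the sum runs over all six permutations and
\begin{equation*}
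    r:=r_1+r_2+r_3<s-\tfrac12,\qquad r_i+r_j<s\quad\text{for } i\neq j.
\end{equation*}
\end{assumpN}

\subsection{Discussion of assumptions}
Assumption \(\mathfrak M\) of \cite{marstrander} is \(\mathfrak M_0\) together with non-negativity, \(C^1\)-regularity and a bound on \(m'\). For the nonlinearity, \cite{marstrander} makes one of two assumptions, \(\mathfrak N\) or \(\mathfrak N^*\). In both, \(n\) is real, even, at least \(C^1\) and positive at the origin, and it is the cyclic sum of a function bounded by a multiple of \(\jpb{\xi_1}^{r_1}\jpb{\xi_2}^{r_2}\jpb{\xi_3}^{r_3}\). Among the conditions on the orders are
\begin{equation*}
    r_i<\tfrac s2,\ \ r<s-\tfrac12\ \text{ in } \mathfrak N,\qquad\text{and}\qquad
    r_i\leq\tfrac s2-\tfrac14,\ \ r<s-\tfrac54\ \text{ in } \mathfrak N^*.
\end{equation*}
Each of the two thus implies \(\mathfrak N_0\). Their remaining conditions are not needed: separability, bounds on derivatives, and the further restrictions on \(r_i+r_j\).

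\section{Preliminaries}

In this section we prove the trilinear estimate and use it to bound \(\Gamma_\mu\).

\subsection{Functional-analytic setting}
Fix \(\mu_0>0\) and let \(0<\mu<\mu_0\). Nothing is lost by this, as \(\mu_0\) is arbitrary and does not appear in the minimization problem. Constants may depend on \(m\), \(n\) and \(\mu_0\), but not on \(\mu\). Other dependencies are shown by subscripts.

Subtracting \(m(0)\) from both \(m\) and \(\nu\) leaves \eqref{eq:steady} unchanged, so \emph{we assume from now on that \(m(0)=0\)}. Then \(m\geq0\) and \(1+m\simeq\jpb{\xi}^s\). We use the unitary Fourier transform and work in the Hilbert space \(X\) of real functions in \(H^{s/2}(\R)\), with norm
\begin{equation*}
    \norm{u}_X^2=\int_\R(1+m)|\hat u|^2\,d\xi=2\Q(u)+2\M(u).
\end{equation*}

For \(R>0\) and an integer \(j\geq0\), define the weight
\begin{equation}\label{eq:A}
    A(\xi)=\min(m(\xi),R)^j,
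\end{equation}
with \(A\equiv1\) if \(j=0\). It is even and bounded, so the multiplier \(A(D)\) maps \(X\) into itself. Assumption \(\mathfrak M_0\) gives \(m(\xi)\lesssim m(\eta)\) for \(|\xi|\leq2|\eta|\). Hence, uniformly in \(R\),
\begin{equation}\label{eq:doubling}
    A(\xi)\lesssim_j A(\eta)\qquad\text{whenever } |\xi|\leq 2|\eta|.
\end{equation}

Replacing \(n(\xi_1,\xi_2)\) by \(\frac12(n(\xi_1,\xi_2)+n(\xi_2,\xi_1))\) affects neither \(N(u,u)\) nor Assumption \(\mathfrak N_0\). So \emph{we also assume that \(n\) is invariant under all permutations of \(\xi_1,\xi_2,\xi_3\)}. For a symbol \(b\) on \(\Pi\), put
\begin{equation*}
    T_b(u,v,w)=\int_\Pi b(\bxi)\hat u(\xi_1)\hat v(\xi_2)\hat w(\xi_3)\,d\bxi ,
\end{equation*}
where \(d\bxi=d\xi_1\,d\xi_2=d\xi_1\,d\xi_3=d\xi_2\,d\xi_3\). By Plancherel's theorem, \(T_n(u,u,v)\) is the pairing of \(N(u,u)\) with \(v\).

\subsection{The trilinear estimate}
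Write \(\xi_{\max}=\max_i|\xi_i|\) and \(\xi_{\min}=\min_i|\xi_i|\). On \(\Pi\), the two largest of the numbers \(|\xi_i|\) both lie in \([\frac12\xi_{\max},\xi_{\max}]\). Choose \(\theta\in[\frac1{2s'},1)\) close enough to \(1\), and then \(a>\frac12\) close enough to \(\frac12\), that
\begin{equation*}
    r_i+r_j<\theta s\quad (i\neq j),\qquad r+a<\theta s.
\end{equation*}
Define
\begin{equation*}
    W(\bxi)=\jpb{\xi_{\max}}^{\theta s}\jpb{\xi_{\min}}^{-a}.
\end{equation*}
At each point of \(\Pi\), every term in \eqref{eq:growth} is comparable to \(\jpb{\xi_{\max}}^{r_i+r_j}\jpb{\xi_{\min}}^{r_l}\) for some permutation \((i,j,l)\). Its ratio to \(W\) is thus comparable to
\begin{equation*}
    \jpb{\xi_{\max}}^{r_i+r_j-\theta s}\jpb{\xi_{\min}}^{r_l+a}
    \leq \jpb{\xi_{\max}}^{r_i+r_j-\theta s}+\jpb{\xi_{\max}}^{r+a-\theta s}.
\end{equation*}
Both exponents on the right are negative, and therefore
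\begin{equation}\label{eq:nW}
    |n|\lesssim W,\qquad n(\bxi)/W(\bxi)\to0\quad\text{as } |\bxi|\to\infty.
\end{equation}

\begin{lemma}[Trilinear estimate]\label{lem:trilinear}
Let \(A\) be given by \eqref{eq:A} and let \(f\in L^2(\R)\) be non-negative. Then, uniformly in \(R\),
\begin{equation*}
    \int_\Pi W(\bxi)A(\xi_3)f(\xi_1)f(\xi_2)f(\xi_3)\,d\bxi
    \lesssim_j \norm{f}_{L^2}\int_\R\bigl(m^{\frac1{2s'}}+m^\theta\bigr)Af^2\,d\eta .
\end{equation*}
\end{lemma}

\begin{proof}
Bound \(A(\xi_3)\) by \(\max_iA(\xi_i)\). The integrand is then symmetric, so it suffices to integrate over \(|\xi_1|\geq|\xi_2|\geq|\xi_3|\). In this region \(|\xi_i|\leq2|\xi_l|\) for all \(i\) and for \(l=1,2\). By \eqref{eq:doubling} and the inequality \(f(\xi_1)f(\xi_2)\leq f(\xi_1)^2+f(\xi_2)^2\), the integrand is at most a constant times
\begin{equation*}
    \sum_{l=1,2}\jpb{\xi_l}^{\theta s}A(\xi_l)f(\xi_l)^2\,\jpb{\xi_3}^{-a}f(\xi_3).
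\end{equation*}
In the coordinates \((\eta,\zeta)=(\xi_l,\xi_3)\), the integral of either term is at most
\begin{equation*}
    \int_\R\jpb{\eta}^{\theta s}A(\eta)f(\eta)^2\int_{|\zeta|\leq|\eta|}\jpb{\zeta}^{-a}f(\zeta)\,d\zeta\,d\eta .
\end{equation*}
As \(a>\frac12\), the Cauchy--Schwarz inequality bounds the inner integral by a multiple of \(\norm{f}_{L^2}\min(1,|\eta|^{1/2})\). Finally, \(\jpb{\eta}^{\theta s}\min(1,|\eta|^{1/2})\) is comparable to \(m(\eta)^{1/(2s')}\) for \(|\eta|<1\), and to \(m(\eta)^\theta\) for \(|\eta|\geq1\).
\end{proof}

\begin{lemma}[Bounds for the cubic form]\label{lem:bounds}
Let \(u,v,w\in X\).
\begin{itemize}
    \item[(i)] If \(b\) is measurable and \(|b|\leq W\), then
    \begin{equation*}
        |T_b(u,v,w)|\lesssim\norm{u}_X\norm{v}_X\norm{w}_X .
    \end{equation*}
    \item[(ii)] If \(\Q(u)=\mu\), then, with \(C_j\) independent of \(R\),
    \begin{equation*}
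        |T_n(u,u,A(D)u)|\leq\int_\R\bigl(\tfrac12m+C_j\mu^\beta\bigr)A|\hat u|^2\,d\xi .
    \end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that \(u,v,w\) have norm one. Apply Lemma~\ref{lem:trilinear} with \(j=0\) and \(f=|\hat u|+|\hat v|+|\hat w|\), and note that \(m^q\leq1+m\) for \(0<q<1\).

For (ii), use \eqref{eq:nW} and Lemma~\ref{lem:trilinear} with \(f=|\hat u|\), so that \(\norm{f}_{L^2}=(2\mu)^{1/2}\). For \(q\in\{\frac1{2s'},\theta\}\) and any \(\varepsilon>0\), Young's inequality gives
\begin{equation*}
    \mu^{1/2}m^q\leq\varepsilon m+C_\varepsilon\mu^{1/(2-2q)} .
\end{equation*}
The last exponent equals \(\beta\) when \(q=\frac1{2s'}\), and is at least \(\beta\) when \(q=\theta\). Since \(\mu<\mu_0\), the claim follows on choosing \(\varepsilon\) small in terms of \(j\).
\end{proof}

By \eqref{eq:nW} and Lemma~\ref{lem:bounds}~(i), \(T_n\) is a bounded symmetric trilinear form on \(X\). It is real-valued because \(n\) is real and even. Hence \(N(u,u)\in H^{-s/2}(\R)\) for \(u\in X\), and \(\Nc(u)=\frac13T_n(u,u,u)\) is continuously differentiable with \(\Nc'(u)v=T_n(u,u,v)\). The functionals \(\Q\), \(\M\) and \(\Nc\) are all invariant under translations.

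\subsection{Bounds for the infimum}

\begin{lemma}[Coercivity and negative energy]\label{lem:gamma}
There are \(c,C>0\) such that
\begin{equation*}
    \E(u)\geq\tfrac23\M(u)-C\mu^{1+\beta}\ \text{ if }\Q(u)=\mu,
    \qquad\text{and}\qquad \Gamma_\mu\leq-c\mu^{1+\beta}.
\end{equation*}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bounds}~(ii) with \(j=0\) reads \(3|\Nc(u)|\leq\M(u)+2C_0\mu^{1+\beta}\), which gives the first bound.

For the second, choose \(t_0\in(0,1)\) such that \(n(\bxi)\geq\frac12n(\mathbf 0)\) when \(\xi_{\max}\leq t_0\). For \(0<t\leq t_0\), define \(\phi\in X\) by \(\hat\phi=(\mu/t)^{1/2}\mathbf 1_{[-t,t]}\). Then \(\Q(\phi)=\mu\) and \(\M(\phi)\leq C'\mu t^{s'}\). The hexagon \(\{\bxi\in\Pi\colon\xi_{\max}\leq t\}\) has measure \(3t^2\), so \(\Nc(\phi)\geq\frac12n(\mathbf 0)\mu^{3/2}t^{1/2}\). Taking \(t=\delta\mu^{1/(2s'-1)}\), we get
\begin{equation*}
    \Gamma_\mu\leq\E(\phi)\leq\bigl(C'\delta^{s'}-\tfrac12n(\mathbf 0)\delta^{1/2}\bigr)\mu^{1+\beta}.
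\end{equation*}
Since \(s'>\frac12\), we can fix \(\delta>0\) so small that the bracket is negative and \(t\leq t_0\) for all \(\mu<\mu_0\).
\end{proof}

\section{Compactness}

In this section we show that \(\Gamma_\mu\) is attained.

\subsection{Weak limits and the cubic form}
For a bounded interval \(I\), let
\begin{equation*}
    P_Iv(y)=\frac1{\sqrt{2\pi}}\int_I\hat v(\xi)e^{iy\xi}\,d\xi .
\end{equation*}
Then \(|P_Iv(y)|\leq|I|^{1/2}\norm{v}_{L^2}\). In particular, \(v\mapsto P_Iv(y)\) is weakly continuous on \(X\) for each \(y\).

\begin{lemma}[Weak limits]\label{lem:compact}
Let \(\{v_k\}\) be a bounded sequence in \(X\).
\begin{itemize}
    \item[(i)] If \(v_k\rightharpoonup0\), then \(T_n(v_k,v_k,w)\to0\) for every \(w\in X\).
    \item[(ii)] If \(\Nc(v_k)\not\to0\), then there are \(y_k\in\R\) such that a subsequence of \(\{v_k(\cdot+y_k)\}\) has a nonzero weak limit.
\end{itemize}
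\end{lemma}

\begin{proof}
Let \(\varepsilon>0\). By \eqref{eq:nW}, \(|n|\leq\varepsilon W\) outside some square in the \((\xi_1,\xi_2)\)-plane. On that square, \(n\) is uniformly continuous and \(W\) is bounded away from zero. Subdividing it finely, we obtain bounded intervals \(I_1,\dots,I_L\) and a step function
\begin{equation*}
    b(\bxi)=\sum_{i,l=1}^Lc_{il}\mathbf 1_{I_i}(\xi_1)\mathbf 1_{I_l}(\xi_2)
    \qquad\text{with}\qquad |n-b|\leq\varepsilon W\ \text{ on }\Pi .
\end{equation*}
For this symbol,
\begin{equation*}
    T_b(v,v,w)=\sqrt{2\pi}\sum_{i,l=1}^Lc_{il}\int_\R w\,(P_{I_i}v)(P_{I_l}v)\,dx .
\end{equation*}
Estimating \(T_{n-b}\) by Lemma~\ref{lem:bounds}~(i) and \(T_b\) by the Cauchy--Schwarz inequality, we find for all \(v,w\in X\) that
\begin{equation}\label{eq:step}
    |T_n(v,v,w)|\leq C\varepsilon\norm{v}_X^2\norm{w}_X+C_\varepsilon\norm{v}_{L^2}\sum_{i=1}^L\norm{w\,P_{I_i}v}_{L^2}.
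\end{equation}

(i) If \(v_k\rightharpoonup0\), then \(P_{I_i}v_k\to0\) pointwise and boundedly. So \(\norm{w\,P_{I_i}v_k}_{L^2}\to0\) by dominated convergence. Take \(v=v_k\) in \eqref{eq:step}, and let first \(k\to\infty\) and then \(\varepsilon\to0\).

(ii) If \(\norm{P_Iv_k}_{L^\infty}\to0\) for every bounded interval \(I\), then \eqref{eq:step} with \(v=w=v_k\) shows in the same way that \(\Nc(v_k)\to0\). Hence there are \(I\), \(\delta>0\) and points \(y_k\) with \(|P_Iv_k(y_k)|\geq\delta\) along a subsequence. Along a further subsequence, \(v_k(\cdot+y_k)\) converges weakly to some \(u\), and \(|P_Iu(0)|\geq\delta\).
\end{proof}

\subsection{Existence of solutions}

\begin{lemma}[Existence of a minimizer]\label{lem:minimizer}
There is a \(u\in X\) with \(\Q(u)=\mu\) and \(\E(u)=\Gamma_\mu\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}, \(-\infty<\Gamma_\mu<0\) and a minimizing sequence \(\{u_k\}\) is bounded in \(X\). Moreover, \(\Nc(u_k)\geq-\E(u_k)\to-\Gamma_\mu>0\). By Lemma~\ref{lem:compact}~(ii), after translating and passing to a subsequence, we have \(u_k\rightharpoonup u\neq0\).

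Put \(v_k=u_k-u\). Since \(v_k\rightharpoonup0\), the quadratic functionals split:
\begin{equation*}
    \Q(u_k)=\Q(u)+\Q(v_k)+o(1),\qquad \M(u_k)=\M(u)+\M(v_k)+o(1).
\end{equation*}
So does the cubic one, because in
\begin{equation*}
    \Nc(u_k)=\Nc(u)+\Nc(v_k)+T_n(u,u,v_k)+T_n(v_k,v_k,u)
\end{equation*}
the last two terms tend to zero, by weak convergence and Lemma~\ref{lem:compact}~(i) respectively. With \(\tau=\Q(u)/\mu\in(0,1]\), it follows that
\begin{equation}\label{eq:split}
    \Q(v_k)\to(1-\tau)\mu,\qquad \E(v_k)\to\Gamma_\mu-\E(u).
\end{equation}

Any \(v\in X\) with \(\Q(v)=\lambda\mu\) and \(0\leq\lambda\leq1\) can be written as \(v=\lambda^{1/2}w\) with \(\Q(w)=\mu\). As \(\M\geq0\),
\begin{equation*}
    \E(v)=\lambda\M(w)-\lambda^{3/2}\Nc(w)\geq\lambda^{3/2}\E(w)\geq\lambda^{3/2}\Gamma_\mu .
\end{equation*}
Applying this to \(v_k\) for large \(k\), and then to \(u\), we obtain from \eqref{eq:split} that
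\begin{equation*}
    \Gamma_\mu\geq\E(u)+(1-\tau)^{3/2}\Gamma_\mu\geq\bigl(\tau^{3/2}+(1-\tau)^{3/2}\bigr)\Gamma_\mu .
\end{equation*}
Since \(\Gamma_\mu<0\), this is impossible for \(0<\tau<1\). Thus \(\tau=1\), and then \(\E(u)=\Gamma_\mu\).
\end{proof}

By the Lagrange multiplier rule, to each minimizer \(u\) there corresponds a \(\nu\in\R\) such that
\begin{equation}\label{eq:weak}
    \int_\R(m-\nu)\hat u\,\overline{\hat v}\,d\xi=T_n(u,u,v)\qquad\text{for all }v\in X.
\end{equation}
This is equation \eqref{eq:steady} in \(H^{-s/2}(\R)\).

\section{Regularity and estimates for solutions}

Everything that remains follows from testing \eqref{eq:weak} with \(A(D)u\).

\begin{lemma}[Wave speed and higher norms]\label{lem:estimates}
Let \(u\) be a minimizer for \(\Gamma_\mu\), with multiplier \(\nu\). Then \(-\nu\simeq\mu^\beta\), and for every integer \(j\geq0\),
\begin{equation}\label{eq:moments}
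    \int_\R m^j|\hat u|^2\,d\xi\lesssim_j\mu^{1+j\beta}.
\end{equation}
\end{lemma}

\begin{proof}
With \(v=u\) in \eqref{eq:weak}, Lemma~\ref{lem:gamma} gives
\begin{equation*}
    2\nu\mu=2\M(u)-3\Nc(u)=3\Gamma_\mu-\M(u)\leq-3c\mu^{1+\beta}.
\end{equation*}
Thus \(-\nu\gtrsim\mu^\beta\), and in particular \(\nu<0\).

Next take \(v=A(D)u\) and use Lemma~\ref{lem:bounds}~(ii). All integrals are finite because \(A\) is bounded, so we may rearrange to get
\begin{equation*}
    \int_\R\bigl(\tfrac12m-\nu\bigr)A|\hat u|^2\,d\xi\leq C_j\mu^\beta\int_\R A|\hat u|^2\,d\xi .
\end{equation*}
For \(j=0\), this implies \(-\nu\leq C_0\mu^\beta\). For general \(j\), drop the positive term \(-\nu\) and let \(R\to\infty\). By monotone convergence,
\begin{equation*}
    \int_\R m^{j+1}|\hat u|^2\,d\xi\leq2C_j\mu^\beta\int_\R m^j|\hat u|^2\,d\xi .
\end{equation*}
Since \(\int_\R|\hat u|^2\,d\xi=2\mu\), \eqref{eq:moments} follows by induction.
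\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(u\) be a minimizer from Lemma~\ref{lem:minimizer}. It solves \eqref{eq:steady} by \eqref{eq:weak}. Undoing the normalization \(m(0)=0\) in Lemma~\ref{lem:estimates} gives \(\nu<m(0)\) and (ii). For the normalized symbol we have \(\jpb{\xi}^{js}\lesssim_j1+m^j\), so \eqref{eq:moments} yields
\begin{equation*}
    (2\mu)^{1/2}=\norm{u}_{L^2}\leq\norm{u}_{H^t}\lesssim_t\mu^{1/2}\qquad\text{for every }t\geq0.
\end{equation*}
Hence \(u\in H^\infty(\R)\). The cases \(t=\frac s2\) and \(t=1\), together with \(\norm{u}_{L^\infty}\lesssim\norm{u}_{H^1}\), give (i).
\end{proof}

\begin{remark}
As \(\beta>\frac12\), the amplitude bound in (i) can be improved at no extra cost. Fix an integer \(j>\max(1/s,1/s')\) and let \(g=1+(m/\mu^\beta)^j\). Then \(\int g|\hat u|^2\,d\xi\lesssim\mu\) by \eqref{eq:moments}, while \(\int g^{-1}\,d\xi\lesssim\mu^{\beta/s'}+\mu^{j\beta}\lesssim\mu^{\beta/s'}\). By the Cauchy--Schwarz inequality,
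\begin{equation*}
    \norm{u}_{L^\infty}\leq\norm{\hat u}_{L^1}\lesssim\mu^{\frac12+\frac{\beta}{2s'}}=\mu^\beta .
\end{equation*}
\end{remark}

\begin{thebibliography}{99}

\bibitem{albert}
J.~P. Albert, \emph{Concentration compactness and the stability of solitary-wave solutions to nonlocal equations}, Contemp. Math., 221 (1999), pp.~1--29.

\bibitem{arnesen}
M.~N. Arnesen, \emph{Existence of solitary-wave solutions to nonlocal equations}, Discrete Contin. Dyn. Syst., 36 (2016), pp.~3483--3510.

\bibitem{brezis-kato}
H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl., 58 (1979), pp.~137--151.

\bibitem{brezis-lieb}
H.~Brezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc., 88 (1983), pp.~486--490.

\bibitem{coifman-meyer}
R.~R. Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque, 57 (1978).

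\bibitem{gerard}
P.~G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var., 3 (1998), pp.~213--233.

\bibitem{jeanjean-lu}
L.~Jeanjean and S.-S. Lu, \emph{On global minimizers for a mass constrained problem}, arXiv:2108.04142 (2021).

\bibitem{lieb-translation}
E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math., 74 (1983), pp.~441--448.

\bibitem{lieb-hls}
E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math., 118 (1983), pp.~349--374.

\bibitem{lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 1 (1984), pp.~109--145.

\bibitem{maehlen}
O.~Maehlen, \emph{Solitary waves for weakly dispersive equations with inhomogeneous nonlinearities}, Discrete Contin. Dyn. Syst., 40 (2020), pp.~4113--4130.

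\bibitem{marstrander}
J.~U. Marstrander, \emph{Solitary waves for dispersive equations with Coifman--Meyer nonlinearities}, arXiv:2307.03628 (2023).

\bibitem{marstrander-cubic}
J.~U. Marstrander, \emph{Remarks on solitary waves in equations with nonlocal cubic terms}, arXiv:2406.15148 (2024).

\bibitem{preciado}
G.~Preciado L\'opez, \emph{Small-speed solitary-wave stability and global well-posedness for a Bessel-regularized Airy equation}, arXiv:2610.15751 (2026).

\bibitem{sabin}
J.~Sabin, \emph{Compactness methods in Lieb's work}, arXiv:2203.09779 (2022).

\bibitem{tao}
T.~Tao, \emph{Multilinear weighted convolution of \(L^2\) functions, and applications to nonlinear dispersive equations}, Amer. J. Math., 123 (2001), pp.~839--908.

\bibitem{weinstein}
M.~I. Weinstein, \emph{Existence and dynamic stability of solitary wave solutions of equations arising in long wave propagation}, Comm. Partial Differential Equations, 12 (1987), pp.~1133--1173.

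\end{thebibliography}

\end{document}
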